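\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb R}
\newcommand{\RL}{\mathrm L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CE}{\mathcal E}
\newcommand{\BB}{\mathbf B}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of the metric-uniform spectral inequality]{A short proof of the metric-uniform spectral inequality under a sectional curvature bound}
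\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a complete Riemannian manifold with bounded sectional curvature, the $\RL^2$ norm of a function with frequencies at most $\Lambda$ is bounded by $e^{C(\Lambda+1)}$ times its norm on any thick set, where $C$ depends only on the dimension, the curvature bound and the thickness parameters. We give a short direct proof of this theorem of Deleporte, Lagac\'e and Rouveyrol. It needs neither the Logunov--Malinnikova theorem nor harmonic coordinates, and it quotes no unique continuation result. The main step is a bound on the mean value of $\log|u|$, obtained from a telescoping sum of doubling indices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The uniform spectral inequality}

Let $(M,g)$ be a smooth complete Riemannian manifold without boundary. We put $P=\sqrt{-\Delta_g}$ and write $\Pi_\Lambda=\mathbf 1_{[0,\Lambda]}(P)$ for its spectral projectors. A \emph{spectral inequality} bounds a function in the range of $\Pi_\Lambda$ in terms of its restriction to a subset of $M$. The relevant subsets are the following ones, where $B_x(R)$ is the open geodesic ball of centre $x$ and radius $R$.

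\begin{definition}
Let $R>0$ and $\eps\in(0,1)$. A measurable set $\omega\subset M$ is \emph{$(R,\eps)$-thick} if $\vol(\omega\cap B_x(R))\ge\eps\vol(B_x(R))$ for every $x\in M$.
\end{definition}

Let $\CM(d,\kappa)$ be the class of complete $d$-dimensional manifolds, connected or not, whose sectional curvatures lie in $[-\kappa,\kappa]$. Nothing is assumed about the injectivity radius. Our purpose is to give a simple proof of the main theorem of Deleporte, Lagac\'e and Rouveyrol \cite{DLR}.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\kappa\ge0$, $R>0$ and $\eps\in(0,1)$. There is $C_{\rm spec}>0$ such that, for all $(M,g)\in\CM(d,\kappa)$, all $(R,\eps)$-thick sets $\omega\subset M$, all $\Lambda>0$ and all $u\in\RL^2(M)$,
\begin{equation}\label{eq:spec}\tag{Spec}
\|\Pi_\Lambda u\|_{\RL^2(M)}\le e^{C_{\rm spec}(\Lambda+1)}\|\Pi_\Lambda u\|_{\RL^2(\omega)}.
\end{equation}
One can take $C_{\rm spec}=C(d,\kappa,R)/\eps$.
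\end{theorem}

In \cite{DLR} the projector is missing from the right-hand side of \eqref{eq:spec}. This is a misprint, since $u$ itself may vanish on $\omega$, and the argument given there concerns the inequality above.

\subsection{Applications to the heat equation}

By the method of Lebeau and Robbiano \cite{LR,Mil}, Theorem \ref{thm:main} implies null-controllability of the heat equation from thick sets, at a cost that is uniform over $\CM(d,\kappa)$; see \cite[Section 1.2]{DLR}. Our argument also gives the second theorem of \cite{DLR}, on observation at a single time.

\begin{theorem}\label{thm:heat}
Let $d,\kappa,R,\eps$ be as above and let $s>0$. There are $C>0$ and $\gamma\in(0,1)$ such that, for all $(M,g)\in\CM(d,\kappa)$, all $(R,\eps)$-thick sets $\omega\subset M$ and all $v\in\RL^2(M)$,
\[
\|e^{s\Delta_g}v\|_{\RL^2(M)}\le C\|e^{s\Delta_g}v\|_{\RL^2(\omega)}^\gamma\|v\|_{\RL^2(M)}^{1-\gamma}.
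\]
\end{theorem}

\subsection{Comparison with earlier work}

In $\R^d$, Theorem \ref{thm:main} is Kovrijkine's form of the Logvinenko--Sereda theorem \cite{Kov}, which has a better dependence on $\eps$. Thickness is necessary as soon as the Ricci curvature is bounded below \cite{DR}. On compact manifolds, Burq and Moyano \cite{BM} deduced \eqref{eq:spec} from the Logunov--Malinnikova theorem on propagation of smallness for gradients \cite[Theorem 5.1]{LM}.

The proof in \cite{DLR} rests on the same theorem, which in turn uses Logunov's count of cubes with large doubling index and the Cheeger--Naber--Valtorta estimates for critical sets. To apply it uniformly, the authors bound the injectivity radius of local covers, introduce harmonic coordinates on these covers, and count preimages to bring $\RL^2$ estimates back to $M$. Teng, Wang and Zhu \cite{TWZ} recently proved a stronger gradient theorem by means of a Carleman estimate; its use here would require the same geometric preparation. The present proof dispenses with both the gradient theorem and that preparation.

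Several of the ideas we use are known, although we prove the versions that we need.
\begin{itemize}
\item The harmonic extension comes from \cite{LR,JL}, and the use of the exponential map to remove the injectivity radius from this problem comes from \cite{DLR}.
\item Lemma \ref{lem:freq} is the almost monotonicity of Almgren's frequency, due to Garofalo and Lin \cite{GL}; see Mangoubi \cite{Man} for a treatment in terms of curvature. Lemma \ref{lem:cauchy} is a stability estimate for the Cauchy problem of the type of \cite[Lemma 4.3]{Lin}. We obtain it by the classical device of continuing the wave equation to complex time.
\item Lemma \ref{lem:half} is a variant of Logunov's hyperplane lemma \cite{Log}. Its two cases correspond to the two hyperplane lemmas of \cite{LMNN}; see also \cite{Tol,BZ}, and \cite{Gal} for a modified index combining the two.
\item Summing doubling indices over all scales is the mechanism of \cite{TWZ} and of the work of Cai, Jeznach, Pacati and Puliatti \cite{CJPP} on Euclidean domains. The latter estimates the expected sum along random nested cubes, and is the closest precedent for Proposition \ref{prop:log}.
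\end{itemize}
Our contribution is to arrange these ideas so that they work directly on $M$, without charts, cubes or coverings by balls.

\subsection{Outline of the proof}

We extend $u$ to the harmonic function $w=\cosh(tP)u$ on $M\times\R$, and we measure $w$ by its suprema over balls. Unlike integrals, suprema are unchanged by lifting through the exponential map, so there are no preimages to count. The doubling index of $w$ in a ball is halved in a smaller ball, centred at a point where $|u|$ is maximal. Hence the index at one scale is controlled by the average amount by which it drops between the two neighbouring scales. These drops telescope, and the result is
\[
\fint_{B_o(R)}\log\frac1{|u|}\le C\Big(1+\log\frac1{|u(o)|}\Big)
\]
whenever $|w|\le1$ within distance $R+3$ of $(o,0)$. Both theorems follow by applying Jensen's inequality on $\omega\cap B_o(R)$ and integrating over $o\in M$.

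Section \ref{sec:geom} recalls two facts from comparison geometry. Section \ref{sec:ell} proves the estimate above, and Section \ref{sec:end} concludes. Apart from comparison geometry, we quote only the interior estimates for harmonic functions, the finite speed of propagation of waves, and the two-constants theorem of complex analysis.

\section{Geometric preliminaries}\label{sec:geom}

\subsection{Normalisation and notation}

Replacing $g$ by $\lambda^2g$ changes $(\kappa,R,\Lambda,s)$ into $(\lambda^{-2}\kappa,\lambda R,\lambda^{-1}\Lambda,\lambda^2s)$ and preserves $\eps$. We therefore assume from now on that $\kappa=1/4$. The product $M\times\R$ satisfies the same curvature bound, and $\BB_x(r)$ denotes its ball of centre $(x,0)$ and radius $r$.

Integrals are taken with respect to Riemannian measures, and $\fint$ denotes an average. Constants $C$, and those implicit in $O(\cdot)$, depend only on $d$. Constants $C_L$ and $C_R$ may also depend on their subscript.

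\subsection{Volume doubling and averages}

The Bishop--Gromov inequality \cite[Chapter 7]{Pet} gives
\begin{equation}\label{eq:doubling}
\vol(B_x(2r))\le C_L\vol(B_x(r)),\qquad x\in M,\quad 0<r\le L.
\end{equation}

\begin{lemma}\label{lem:avg}
Let $E\subset M$ and $f\ge0$ be measurable, and let $0<r\le L$. Then
\[
\int_E\Big(\fint_{B_x(r)}f\Big)\de x\le C_L\int_{\{\dist(\cdot,E)<r\}}f.
\]
\end{lemma}

\begin{proof}
If $\dist(x,y)<r$, then $\vol(B_x(r))^{-1}\le C_L\vol(B_y(r))^{-1}$ by \eqref{eq:doubling}. It remains to exchange the two integrals.
\end{proof}

\subsection{The exponential map}\label{sec:exp}

We use the following form of the Rauch and Hessian comparison theorems \cite[Chapter 6]{Pet}. The exponential map of $M\times\R$ at $(x,0)$ is a local diffeomorphism on the tangent ball $\{|v|<2\pi\}$. Equip this ball with the pulled-back metric. Then $\rho(v)=|v|$ is the distance to the origin, and the smooth vector field $X=\rho\nabla\rho$ satisfies
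\begin{equation}\label{eq:hess}
\nabla X=\mathrm{Id}+O(\rho^2),\qquad \rho\Delta\rho=\Div X-1=d+O(\rho^2)\qquad\text{for }\rho\le1.
\end{equation}
For $r\le1$, the area of $\{\rho=r\}$ lies between $r^d/C$ and $Cr^d$. By completeness, the exponential map sends $\{\rho<r\}$ onto $\BB_x(r)$.

\section{Elliptic tools}\label{sec:ell}

We first recall the mean value inequality of Li and Schoen \cite{LS} and the gradient estimate of Cheng and Yau \cite{CY}; see also \cite[Chapters I and II]{SY}.

\begin{proposition}\label{prop:interior}
Let $Z$ be a Riemannian manifold of dimension $d+1$, not necessarily complete, with $\operatorname{Ric}\ge-d$. Let $p\in Z$ and $0<r\le L$, and suppose that $B_p(5r)$ is relatively compact in $Z$. Every real harmonic function $h$ on $Z$ satisfies
\[
\sup_{B_p(r/2)}h^2\le C_L\fint_{B_p(r)}h^2,\qquad
\sup_{B_p(r/2)}|\nabla h|\le\frac{C_L}r\sup_{B_p(r)}|h|.
\]
\end{proposition}

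Let $\CE$ be the space of those $u\in\RL^2(M)$ which lie in the domain of $e^{tP}$ for every $t>0$. \emph{Throughout this section, $M$ is connected and $u\in\CE$ is real-valued and nonzero.} The map $\zeta\mapsto\cos(\zeta P)u$ is entire, with values in the domain of any power of $\Delta_g$. Consequently
\[
w(\cdot,t)=\cosh(tP)u
\]
is smooth, real and harmonic on $M\times\R$, even in $t$, and equal to $u$ at $t=0$. Put
\[
S(x,r)=\sup_{\BB_x(r)}|w|,\qquad N(x,r)=\log\frac{S(x,r)}{S(x,r/2)}.
\]
The function $S$ is continuous, and $N$ is called the \emph{doubling index}. Since $\BB_x(r)$ contains $B_x(r/2)\times(-r/2,r/2)$, Proposition \ref{prop:interior} and \eqref{eq:doubling} give
\begin{equation}\label{eq:mean}
S(x,r/2)^2\le C_L\fint_{B_x(r)\times(-r,r)}w^2,\qquad 0<r\le L.
\end{equation}

The first lemma bounds the doubling index at a small scale by the mean rate of growth over larger scales. It is the only step where a lower bound on the Ricci curvature would not suffice for our argument.

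\begin{lemma}\label{lem:freq}
The function $S$ is positive. If $x\in M$, $0<s\le\sigma\le r/4$ and $r\le1$, then
\[
N(x,s)\le C+\frac C{\log(r/\sigma)}\log\frac{S(x,r)}{S(x,\sigma)}.
\]
\end{lemma}

\begin{proof}
Take $x$ with $S(x,1)>0$, and lift $w$ to the tangent ball of Section \ref{sec:exp}. The lift is harmonic, and $S(x,r)=\sup_{\rho<r}|w|$. For $0<r\le1$ let
\[
H(r)=r^{-d}\int_{\rho=r}w^2,\qquad
D(r)=r^{1-d}\int_{\rho<r}|\nabla w|^2=r^{-d}\int_{\rho=r}w\,Xw.
\]
By the maximum principle, $H(r)=0$ exactly when $S(x,r)=0$. Thus the set where $H>0$ is an interval $(r_*,1]$, on which we put $F=D/H\ge0$. From \eqref{eq:hess} we get $rH'=2D+O(r^2)H$, as well as
\[
\Div\big(|\nabla w|^2X-2(Xw)\nabla w\big)
=|\nabla w|^2\Div X-2\langle\nabla_{\nabla w}X,\nabla w\rangle
=\big(d-1+O(\rho^2)\big)|\nabla w|^2.
\]
Integrating this identity over $\{\rho<r\}$ and using the Cauchy--Schwarz inequality, we find
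\[
rD'=2r^{-d}\int_{\rho=r}(Xw)^2+O(r^2)D\ge\frac{2D^2}H-Cr^2D.
\]
It follows that $F'\ge-CrF$. Therefore, for $r_*<a\le b\le1$,
\begin{equation}\label{eq:mono}
F(a)\le CF(b),\qquad \log\frac{H(b)}{H(a)}=2\int_a^bF(\tau)\frac{\de\tau}\tau+O(1).
\end{equation}
If $r_*$ were positive, \eqref{eq:mono} would keep $H(a)$ away from $0$ as $a\downarrow r_*$. Hence $r_*=0$, and $S(x,r)>0$ for all $r>0$. In particular $S(x',1)>0$ whenever $\dist(x,x')<1$. Since $M$ is connected and $u\ne0$, the function $S$ is positive everywhere.

By \eqref{eq:mono} we have $H(a)\le CH(b)$ for $a\le b$. The mean value inequality on the tangent ball then yields
\begin{equation}\label{eq:SH}
C^{-1}S(x,r/2)^2\le H(r)\le CS(x,r)^2,\qquad 0<r\le 1.
\end{equation}
Combining \eqref{eq:mono} with \eqref{eq:SH}, we obtain
\begin{gather*}
N(x,s)\le C+\frac12\log\frac{H(2s)}{H(s/2)}\le C+CF(2\sigma),\\
F(2\sigma)\log\frac r{2\sigma}\le C\int_{2\sigma}^rF(\tau)\frac{\de\tau}\tau\le C+C\log\frac{S(x,r)}{S(x,\sigma)}.
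\end{gather*}
The claim follows because $\log\frac r{2\sigma}\ge\frac12\log\frac r\sigma\ge\log2$.
\end{proof}

The second lemma compares $w$ with its trace $u$.

\begin{lemma}\label{lem:cauchy}
Let $x\in M$, $0<r\le1$ and $m=\sup_{B_x(r/2)}|u|$. Then
\[
S(x,r/16)\le Cm^{1/3}S(x,r)^{2/3}.
\]
\end{lemma}

\begin{proof}
Put $a=r/8$, $B=B_x(a)$ and $V=\vol(B)$. For $\zeta=s+it$, let
\[
W(\zeta)=\cos(\zeta P)u=\cos(sP)\,w(\cdot,t)-i\,\frac{\sin(sP)}P\,\partial_tw(\cdot,t).
\]
The operators $\cos(sP)$ and $\sin(sP)/P$ have norms at most $1$ and $|s|$ on $\RL^2(M)$. By finite speed of propagation, valid on every complete manifold \cite{CGT}, they enlarge supports by a distance at most $|s|$. So, for $|\zeta|\le2a$,
\[
\|W(\zeta)\|_{\RL^2(B)}\le\|w(\cdot,t)\|_{\RL^2(B_x(3a))}+2a\|\partial_tw(\cdot,t)\|_{\RL^2(B_x(3a))}.
\]
Since $B_x(3a)\times[-2a,2a]\subset\BB_x(r/2)$, the gradient estimate and \eqref{eq:doubling} bound the right-hand side by $CV^{1/2}S(x,r)$. For real $\zeta$ it is at most $CV^{1/2}m$, because $\partial_tw(\cdot,0)=0$.

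We now use the two-constants theorem, that is, we bound the subharmonic function $\log\|W(\zeta)\|_{\RL^2(B)}$ in the half-disc $\{|\zeta|<2a,\ \operatorname{Im}\zeta>0\}$ by the harmonic extension of these two boundary bounds. At $\zeta=it$ with $0<t\le a$, the diameter has harmonic measure $1-\frac4\pi\arctan\frac t{2a}\ge\frac13$. As $m\le S(x,r)$ and $W(it)=w(\cdot,\pm t)$, we get
\[
\|w(\cdot,t)\|_{\RL^2(B)}\le CV^{1/2}m^{1/3}S(x,r)^{2/3},\qquad |t|\le a.
\]
We conclude by \eqref{eq:mean} with radius $a$.
\end{proof}

Next we modify the doubling index so that it is monotone in the ball, and vanishes once $w$ is nearly constant.

\begin{definition}
Let $x\in M$ and $0<r\le1/4$. If $S(x,r)\le2\inf_{B_x(r)}|u|$, put $\nu(x,r)=0$. Otherwise, put
\[
\nu(x,r)=1+\sup\{N(z,s):z\in M,\ s>0,\ \dist(x,z)+s\le r\}.
\]
\end{definition}

This number is finite by Lemma \ref{lem:freq}. It is a Borel function of $x$, since the first condition is closed and the supremum is lower semicontinuous. The definition gives at once
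\begin{align}
\nu(y,s)&\le\nu(x,r)&&\text{if }\dist(x,y)+s\le r,\label{eq:nested}\\
\log\frac{S(x,r)}{S(x,2^{-j}r)}&\le j\,\nu(x,r)&&\text{if }\nu(x,r)\ne0\text{ and }j\in\mathbb N.\label{eq:growth}
\end{align}

\begin{lemma}\label{lem:half}
There is $\theta\in\{2^{-j}:j\ge4\}$, depending only on $d$, with the following property. For all $x\in M$ and $0<r\le1/4$, there is $y\in M$ with $\dist(x,y)\le r/2$ and
\[
\nu(y,\theta r)\le\tfrac12\nu(x,r).
\]
\end{lemma}

\begin{proof}
Let $y$ maximise $|u|$ on the closure of $B_x(r/2)$, and write $\nu=\nu(x,r)$. If $\nu=0$, the claim follows from \eqref{eq:nested}. Otherwise $\nu\ge1$, and Lemma \ref{lem:cauchy} and \eqref{eq:growth} give
\begin{equation}\label{eq:max}
\log\frac{S(x,r)}{|u(y)|}\le C+3\log\frac{S(x,r)}{S(x,r/16)}\le C\nu.
\end{equation}
If $s>0$ and $\dist(y,z)+s\le\theta r$, then $S(z,\theta r)\ge|u(y)|$ and $S(z,r/4)\le S(x,r)$. Applying Lemma \ref{lem:freq} at each such $z$, with radii $s$, $\theta r$ and $r/4$, we obtain
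\[
\nu(y,\theta r)\le C_1+\frac{C_1\nu}{\log(1/(4\theta))},
\]
where $C_1$ depends only on $d$. Take $\theta$ so small that the last term is at most $\nu/4$. This proves the lemma when $\nu\ge4C_1$.

When $\nu<4C_1$, \eqref{eq:max} shows that $S(y,r/2)\le S(x,r)\le C|u(y)|$. By the gradient estimate, $|w-u(y)|\le C\theta|u(y)|$ on $\BB_y(\theta r)$. If $\theta$ is also chosen so that $C\theta\le1/3$, then $\nu(y,\theta r)=0$.
\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{prop:log}
Let $R>0$, let $o\in M$ satisfy $u(o)\ne0$, and put $\Sigma=S(o,R+3)$. Then
\[
\fint_{B_o(R)}\log\frac\Sigma{|u|}\le C_R\Big(1+\log\frac\Sigma{|u(o)|}\Big).
\]
\end{proposition}

\begin{proof}
Normalise $u$ so that $\Sigma=1$, and put $A=1-\log|u(o)|$. For $k\ge0$ let $r_k=\frac14(\theta/2)^k$ and $\nu_k(x)=\nu(x,r_k)$.

\emph{Step 1: the largest scale.} Let $b(x)=1-\log S(x,1/4)$. For $x\in B_o(R+2)$ we have $S(x,1)\le1$, so Lemma \ref{lem:freq} gives $N(x,s)\le Cb(x)$ for all $s\le1/4$. If moreover $\dist(x,x')\le1/8$, then $S(x',1/4)\ge S(x,1/8)$, whence
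\[
b(x')\le b(x)+N(x,1/4)\le Cb(x).
\]
We iterate this along minimising geodesics issuing from $o$, starting from $b(o)\le A$. This gives
\begin{equation}\label{eq:top}
b\le C_RA\ \text{ on }B_o(R+2),\qquad\text{and hence}\qquad\nu_0\le C_RA\ \text{ on }B_o(R+1).
\end{equation}

\emph{Step 2: the sum over scales.} For $k\ge1$ let $f_k=\nu_{k-1}-\nu_{k+1}$. By \eqref{eq:nested}, we have $f_k\ge0$ and $\sum_{k\ge1}f_k\le2\nu_0$. Fix $x\in M$ and $k\ge1$, and let $y$ be given by Lemma \ref{lem:half} with $r=r_k$. For $z\in B_y(r_{k+1})$, \eqref{eq:nested} gives
\[
\nu_{k-1}(z)\ge\nu_k(x),\qquad\nu_{k+1}(z)\le\nu(y,\theta r_k)\le\tfrac12\nu_k(x).
\]
Thus $f_k\ge\frac12\nu_k(x)$ on $B_y(r_{k+1})$. This ball lies in $B_x(r_k)$ and, by \eqref{eq:doubling}, fills at least a fixed proportion of it. Therefore
\[
\nu_k(x)\le C\fint_{B_x(r_k)}f_k.
\]
We integrate over $x\in B_o(R)$ using Lemma \ref{lem:avg}, and sum over $k$. In view of \eqref{eq:top} and \eqref{eq:doubling},
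\begin{equation}\label{eq:sum}
\int_{B_o(R)}\sum_{k\ge0}\nu_k\le C\int_{B_o(R+1)}\nu_0\le C_RA\vol(B_o(R)).
\end{equation}

\emph{Step 3: return to $u$.} By \eqref{eq:sum}, the series $\sum_k\nu_k(x)$ converges for almost every $x\in B_o(R)$. Its nonzero terms are at least $1$, so there is a first index $\ell$ with $\nu_\ell(x)=0$. Then $S(x,r_\ell)\le2|u(x)|$, and \eqref{eq:growth} gives
\[
\log\frac1{|u(x)|}\le\log\frac2{S(x,r_0)}+\sum_{k<\ell}\log\frac{S(x,r_k)}{S(x,r_{k+1})}\le b(x)+C\sum_{k\ge0}\nu_k(x).
\]
Averaging over $B_o(R)$ and using \eqref{eq:top} and \eqref{eq:sum} completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec:end}

Both theorems come from a single interpolation inequality.

\begin{proposition}\label{prop:global}
Let $R>0$ and $T=2R+6$. There is $c=c(d,R)\in(0,1)$ such that, for all $(M,g)\in\CM(d,1/4)$, all $(R,\eps)$-thick sets $\omega\subset M$ and all $u\in\CE$,
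\[
\|u\|_{\RL^2(M)}\le C_R\|u\|_{\RL^2(\omega)}^\gamma\|e^{TP}u\|_{\RL^2(M)}^{1-\gamma},\qquad\text{where }\gamma=c\eps.
\]
\end{proposition}

\begin{proof}
The squares of the three norms are additive over connected components, and over real and imaginary parts. By H\"older's inequality we may thus assume that $M$ is connected and that $u$ is real and nonzero.

Let $1/c>1$ be an admissible constant in Proposition \ref{prop:log}. Take $o\in M$ with $u(o)\ne0$, and put $E=\omega\cap B_o(R)$ and $\Sigma=S(o,T/2)$. Note that $\log(\Sigma/|u|)\ge0$ on $B_o(R)$. Jensen's inequality, thickness and Proposition \ref{prop:log} give in turn
\[
\log\frac\Sigma{(\fint_Eu^2)^{1/2}}\le\fint_E\log\frac\Sigma{|u|}\le\frac1\eps\fint_{B_o(R)}\log\frac\Sigma{|u|}\le\frac1\gamma\Big(1+\log\frac\Sigma{|u(o)|}\Big).
\]
Hence $u(o)^2\le e^2(\fint_Eu^2)^\gamma\,\Sigma^{2(1-\gamma)}$. Let $G(y)=\fint_{-T}^Tw(y,t)^2\de t$. Using thickness again, together with \eqref{eq:mean} and $\eps^{-\gamma}\le\eps^{-\eps}\le2$, we obtain
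\[
u(o)^2\le C_R\Big(\fint_{B_o(R)}\mathbf 1_\omega u^2\Big)^\gamma\Big(\fint_{B_o(T)}G\Big)^{1-\gamma}.
\]
This also holds when $u(o)=0$. Integrating over $o\in M$, and applying H\"older's inequality and Lemma \ref{lem:avg}, we arrive at
\[
\int_Mu^2\le C_R\Big(\int_\omega u^2\Big)^\gamma\Big(\int_MG\Big)^{1-\gamma}.
\]
Finally, $\int_MG\le\|e^{TP}u\|_{\RL^2(M)}^2$ by the spectral theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $u\in\Ran\Pi_\Lambda$, then $u\in\CE$ and $\|e^{TP}u\|_{\RL^2(M)}\le e^{T\Lambda}\|u\|_{\RL^2(M)}$. Proposition \ref{prop:global} therefore gives
\[
\|u\|_{\RL^2(M)}\le\big(C_Re^{T\Lambda}\big)^{1/(c\eps)}\|u\|_{\RL^2(\omega)}.
\]
After undoing the rescaling of Section \ref{sec:geom}, this is \eqref{eq:spec} with $C_{\rm spec}=C(d,\kappa,R)/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
Since $t\lambda-s\lambda^2\le t^2/(4s)$, the function $u=e^{s\Delta_g}v$ belongs to $\CE$ and satisfies $\|e^{TP}u\|_{\RL^2(M)}\le e^{T^2/(4s)}\|v\|_{\RL^2(M)}$. The claim follows from Proposition \ref{prop:global}.
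\end{proof}

\end{document}
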